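\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\bk}{\mathbf k}
\newcommand{\bz}{\mathbf 0}

\title{A Telescoping Proof of Schlosser's\\
Multivariable ${}_8\phi_7$ Summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Schlosser's multivariable extension
of Jackson's ${}_8\phi_7$ summation, whose summand contains a determinant
related to Macdonald polynomials. One linear relation among the maximal minors
of an $(n+1)\times n$ matrix telescopes to a first order recurrence for the
sum. No matrix inversion and no other summation theorem is used. The same
argument yields an elliptic extension.
\end{abstract}

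\section{Introduction}

Our aim is to prove by elementary means the principal summation theorem of
Schlosser's paper \cite{S1} on Macdonald polynomials and {\em multivariable
basic hypergeometric series}. This is \cite[Th.~4.1]{S1}, which we restate,
with all its parameters, as Theorem~\ref{main}. It is an $n$-dimensional
version of Jackson's terminating ${}_8\phi_7$ summation
\cite[Eq.~(II.22)]{GR}. Where the usual series of type $A$ have a Vandermonde
product, its summand has a determinant that does not factor in general. The
theorem contains the principal specialization of the inverse Pieri formula of
Lassalle and Schlosser~\cite{LS} as a limiting case, and it has recently been
used to derive multivariable ${}_1\psi_1$ summations~\cite{S3}.

The proof in \cite{S1}, the only one we know of, combines two substantial
results. The first is Milne's multivariable ${}_8\phi_7$ summation
\cite[Th.~6.17]{Mi}, for which Rosengren \cite[Sec.~5]{R} found an inductive
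proof. The second is the multidimensional matrix inverse of
\cite[Th.~2.6]{LS}, established with Krattenthaler's operator
method~\cite{Kr}. Some neighbouring results do have more direct proofs.
Lassalle~\cite{La} obtained the inverse Pieri formula from functional
equations, but this leads only to a ${}_6\phi_5$ case of the theorem, with all
$t_i$ equal. Rosengren and Schlosser~\cite{RS} gave short proofs of other
multidimensional matrix inversions, whose entries contain no determinant.

The proof below needs neither Milne's summation nor the matrix inverse, and it
does not assume Jackson's summation either. We add one row to the matrix in
the summand, and exhibit an explicit vector in the column space of the
enlarged matrix. This gives a relation with $n+1$ terms. Upon summation, $n$
of the terms telescope to zero. The remaining one lowers the terminating
integer $M$ by one and thereby produces the product side.

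The general strategy is that of Wilf and Zeilberger~\cite{WZ}. Difference
equations of a similar shape were used for elliptic beta integrals by
Spiridonov~\cite{Sp} and by Spiridonov and Warnaar \cite[Sec.~6]{SW}. The link
between the determinant and polynomials with prescribed leading and constant
coefficients is already present in the proof of the matrix inverse in
\cite{LS}. Our contribution is the relation in Lemma~\ref{lem}, which we found
by analysing the argument of \cite{S1}, and the fact that it suffices by
itself.

Section~\ref{secpre} fixes the notation and proves the lemma.
Section~\ref{secmain} contains the theorem and its proof. In
Section~\ref{secell}, which is not needed for that proof, we carry the
argument over to theta functions. This gives an elliptic extension of the
summation, which the survey \cite[Sec.~2.3]{S2} lists as not yet established.

\section{Preliminaries}\label{secpre}

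\subsection{Notation}

For all integers $k$, the $q$-shifted factorial $(a)_k=(a;q)_k$ is determined
by $(a)_0=1$ and $(a)_{k+1}=(1-aq^k)(a)_k$. We write
$(a_1,\dots,a_m)_k=(a_1)_k\cdots(a_m)_k$, and $a/bc$ means $a/(bc)$.
Multi-indices $\bk=(k_1,\dots,k_n)$ have nonnegative integer entries, and
$|\bk|=k_1+\dots+k_n$. The only rule needed for manipulating products is
\begin{equation}\label{flip}
1-x=-x(1-1/x),
\end{equation}
together with its consequence
\begin{equation}\label{shift}
q^k\,\frac{1-q^{-k}/a}{1-1/a}=\frac{1-aq^k}{1-a}=\frac{(aq)_k}{(a)_k}.
\end{equation}

\subsection{A relation among minors}

Let $u_1,\dots,u_n$ be indeterminates, and put
\[
P(z)=(1-z)\prod_{s=1}^n(1-z/u_s).
\]
Consider nonzero quantities $v_0,\dots,v_{n+1}$, $w_0,\dots,w_{n+1}$ and
$\zeta$, with $P(w_i)\ne0$ and $v_i,w_i\ne\zeta$ for $0\le i\le n$. For these
$i$ define
\begin{equation}\label{XY}
\rho_i=\frac{P(v_i)}{P(w_i)},\qquad
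X_i=\prod_{\substack{j=0\\ j\ne i}}^{n+1}
\Big(1-\frac{v_i}{w_j}\Big)\Big(1-\frac{\zeta}{v_j}\Big),\qquad
Y_i=\prod_{\substack{j=0\\ j\ne i}}^{n+1}
\Big(1-\frac{w_i}{v_j}\Big)\Big(1-\frac{\zeta}{w_j}\Big),
\end{equation}
and let $D_i$ be the minor obtained by deleting row $i$ from the
$(n+1)\times n$ matrix
\begin{equation}\label{matrix}
\big(v_r^{\,n+1-j}-\rho_r\,w_r^{\,n+1-j}\big)_{0\le r\le n,\ 1\le j\le n}.
\end{equation}

\begin{Lemma}\label{lem}
If $v_0\cdots v_{n+1}=w_0\cdots w_{n+1}=\zeta u_1\cdots u_n$, then
\begin{equation}\label{rel}
\sum_{i=0}^n(-1)^i\,\frac{1-v_i/w_i}{v_i}\,D_i\,(X_i-\rho_iY_i)=0.
\end{equation}
\end{Lemma}

\begin{proof}
Let $V(z)=\prod_{j=0}^{n+1}(1-z/v_j)$ and $W(z)=\prod_{j=0}^{n+1}(1-z/w_j)$,
and form the polynomial
\[
Q(z)=\frac{V(\zeta)W(z)-W(\zeta)V(z)}{z\,(1-\zeta/z)}.
\]
Since $V(v_i)=W(w_i)=0$, we have
\begin{equation}\label{values}
Q(v_i)=\frac{1-v_i/w_i}{v_i}\,X_i,\qquad
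Q(w_i)=-\frac{1-w_i/v_i}{w_i}\,Y_i=\frac{1-v_i/w_i}{v_i}\,Y_i.
\end{equation}
The polynomials $V(z)$, $W(z)$ and $(1-z/\zeta)P(z)$ have degree $n+2$,
constant term $1$ and, by hypothesis, the same leading coefficient. Hence,
with $\kappa=(W(\zeta)-V(\zeta))/\zeta$, the polynomial $Q-\kappa P$ is a
linear combination of $z,\dots,z^n$. Now apply the linear map
$f\mapsto\big(f(v_r)-\rho_rf(w_r)\big)_{0\le r\le n}$. It annihilates $P$, so
it sends $Q$ to a linear combination of the columns of \eqref{matrix}.
Adjoining this vector to \eqref{matrix} gives a square matrix with determinant
zero. Its expansion along the new column is \eqref{rel}.
\end{proof}

\section{The multivariable summation}\label{secmain}

\begin{Theorem}[(Schlosser) A multivariable terminating ${}_8\phi_7$
summation]\label{main}
For indeterminates $b$, $d$, $t_0,\dots,t_n$, $u_1,\dots,u_n$ and any integer
$M\ge0$, one has, with $T=t_1\cdots t_n$,
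\begin{align}
&\sum_{|\bk|\le M}\ \prod_{i,j=1}^n
\frac{(qu_i/t_iu_j)_{k_i}}{(qu_i/u_j)_{k_i}}
\prod_{1\le i<j\le n}\bigg(
\frac{(t_ju_i/u_j)_{k_i-k_j}}{(qu_i/t_iu_j)_{k_i-k_j}}\,
\frac1{u_i-u_j}\bigg)\notag\\
&\qquad\times\det_{1\le i,j\le n}\bigg[(u_iq^{k_i})^{n-j}
\bigg(1-t_i^{j-n-1}\frac{1-t_0u_iq^{k_i}}{1-t_0u_iq^{k_i}/t_i}
\prod_{s=1}^n\frac{u_iq^{k_i}-u_s}{u_iq^{k_i}/t_i-u_s}\bigg)\bigg]\notag\\
&\qquad\times\frac{(d,q^{-M})_{|\bk|}}{(bdq^{-M}/t_0,\,t_0q/bT)_{|\bk|}}
\prod_{i=1}^n\frac{(t_0u_iq/t_i,\,bu_i,\,t_0^2u_iq^{1+M}/bdT)_{k_i}}
{(t_0u_iq,\,t_0u_iq/dt_i,\,t_0u_iq^{1+M}/t_i)_{k_i}}\notag\\
&\qquad\times q^{|\bk|}\prod_{i=1}^n\bigg(
\frac{(dq^{-M}/t_0u_i)_{|\bk|-k_i}}{(dt_iq^{-M}/t_0u_i)_{|\bk|-k_i}}\,
q^{(1-i)k_i}\,t_i^{(i-1)k_i+\sum_{j>i}k_j}\bigg)\notag\\
&\quad=\frac{(t_0q/b,\,t_0q/bdT)_M}{(t_0q/bd,\,t_0q/bT)_M}
\prod_{i=1}^n\frac{(t_0u_iq/t_i,\,t_0u_iq/d)_M}{(t_0u_iq,\,t_0u_iq/dt_i)_M}.
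\label{maineq}
\end{align}
\end{Theorem}

\begin{proof}
The substitution $u_i\mapsto u_i/t_0$, $b\mapsto bt_0$ removes $t_0$ from both
sides, so we take $t_0=1$. Put $c=q^{1+M}/bdT$ and $\xi=dq^{-M}$, so that
$c\xi=q/bT$. For each $\bk$, the hypothesis of Lemma~\ref{lem} is satisfied by
\begin{gather*}
(v_i,w_i)=(u_iq^{k_i},\,u_iq^{k_i}/t_i)\quad(1\le i\le n),\\
(v_0,w_0)=(q^{-M},\,q/b),\qquad(v_{n+1},w_{n+1})=(d,\,1/c),\qquad
\zeta=\xi q^{|\bk|}.
\end{gather*}
In this way $\rho_i$, $X_i$, $Y_i$ and $D_i$ become functions of $\bk$. Since
$P(u_i)=0$ and $1-\zeta/v_{n+1}=1-q^{|\bk|-M}$, we have for $1\le i\le n$
\begin{equation}\label{boundary}
\rho_i(\bk)=0\quad\text{if }k_i=0,\qquad\qquad
X_i(\bk)=0\quad\text{if }|\bk|=M.
\end{equation}
The determinant in \eqref{maineq} equals $D_0(\bk)/(q^{|\bk|}u_1\cdots u_n)$,
and $D_0(\bz)=u_1\cdots u_n\prod_{i<j}(u_i-u_j)$ by Vandermonde's formula.
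Thus the left-hand side of \eqref{maineq} is
\begin{equation}\label{S}
S(M,b)=\sum_{|\bk|\le M}A(\bk)\,B_{M,b}(\bk)\,\frac{D_0(\bk)}{D_0(\bz)},
\end{equation}
where
\begin{align}
A(\bk)&=\prod_{i=1}^n\prod_{r=1}^{k_i}\frac{P(u_iq^r/t_i)}{P(u_iq^r)}
\prod_{1\le i<j\le n}\frac{(t_ju_i/u_j)_{k_i-k_j}}{(qu_i/t_iu_j)_{k_i-k_j}}
\Big(\frac{t_it_j}q\Big)^{k_j},\label{A}\\
B_{M,b}(\bk)&=\frac{(d,q^{-M})_{|\bk|}}{(b\xi,c\xi)_{|\bk|}}
\prod_{i=1}^n\frac{(bu_i,cu_i)_{k_i}\,(\xi/u_i)_{|\bk|-k_i}}
{(qu_i/dt_i,\,q^{1+M}u_i/t_i)_{k_i}\,(\xi t_i/u_i)_{|\bk|-k_i}}.\label{B}
\end{align}
Note that $A$ and $D_0$ depend on neither $M$ nor $b$.

We use induction on $M$, starting from $S(0,b)=1$. Let $M\ge1$, and shift
three of the arguments in \eqref{B} to define
\[
C(\bk)=\frac{(d,q^{-M})_{|\bk|}}{(b\xi,qc\xi)_{|\bk|}}
\prod_{i=1}^n\frac{(bu_i/q,cu_i)_{k_i}\,(\xi/u_i)_{|\bk|-k_i}}
{(qu_i/dt_i,\,q^{1+M}u_i/t_i)_{k_i}\,(q\xi t_i/u_i)_{|\bk|-k_i}}.
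\]
We multiply \eqref{rel} by $q^{|\bk|}A(\bk)C(\bk)$ and sum over $|\bk|\le M$.

\medskip\noindent
{\em The terms with $1\le i\le n$ telescope.}
Let $|\bk|<M$, and let $\bk'$ arise from $\bk$ by increasing $k_i$ by one.
With $v_j$, $w_j$ and $\zeta$ taken at $\bk$, the definitions give
\begin{align*}
\rho_i(\bk')\,\frac{A(\bk')}{A(\bk)}
&=\prod_{1\le j<i}\bigg(\frac{1-w_j/v_i}{1-v_j/qw_i}\,\frac{t_it_j}q\bigg)
\prod_{i<j\le n}\frac{1-v_i/w_j}{1-qw_i/v_j}
=\prod_{\substack{j=1\\ j\ne i}}^n\frac{1-v_i/w_j}{1-qw_i/v_j},\\
\frac{C(\bk')}{C(\bk)}
&=\prod_{j\in\{0,n+1\}}\frac{1-v_i/w_j}{1-qw_i/v_j}\
\prod_{\substack{j=0\\ j\ne i}}^{n+1}\frac{1-\zeta/v_j}{1-q\zeta/w_j},
\end{align*}
where the first line uses \eqref{flip}. By \eqref{XY}, the product of these
two expressions is $X_i(\bk)/Y_i(\bk')$. In other words,
\[
(ACX_i)(\bk)=(AC\rho_iY_i)(\bk').
\]
Fix the $k_j$ with $j\ne i$. The sum of $AC\,(X_i-\rho_iY_i)$ over $k_i$ then
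telescopes, and both boundary terms vanish by \eqref{boundary}. The remaining
factor $(-1)^i(1-t_i)\,q^{|\bk|}D_i/v_i$ does not depend on $k_i$, because row
$i$ is absent from $D_i$. So the $i$th term of \eqref{rel} contributes zero.

\medskip\noindent
{\em The term with $i=0$ gives a recurrence.}
After cancelling the nonzero constant $(1-v_0/w_0)/v_0$, we are left with
\begin{equation}\label{left}
\sum_{|\bk|\le M}A(\bk)D_0(\bk)\,q^{|\bk|}C(\bk)
\big(X_0(\bk)-\rho_0Y_0(\bk)\big)=0,
\end{equation}
where $\rho_0=P(q^{-M})/P(q/b)$ and
\begin{align*}
X_0(\bk)&=(1-cq^{-M})(1-q^{|\bk|-M})
\prod_{j=1}^n(1-q^{-M-k_j}t_j/u_j)(1-\xi q^{|\bk|-k_j}/u_j),\\
Y_0(\bk)&=(1-q/bd)(1-c\xi q^{|\bk|})
\prod_{j=1}^n(1-q^{1-k_j}/bu_j)(1-\xi t_jq^{|\bk|-k_j}/u_j).
\end{align*}
By \eqref{shift},
\begin{align*}
q^{|\bk|}C(\bk)\frac{X_0(\bk)}{X_0(\bz)}
&=C(\bk)\frac{(q^{1-M})_{|\bk|}}{(q^{-M})_{|\bk|}}\prod_{j=1}^n
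\frac{(q^{1+M}u_j/t_j)_{k_j}\,(q\xi/u_j)_{|\bk|-k_j}}
{(q^Mu_j/t_j)_{k_j}\,(\xi/u_j)_{|\bk|-k_j}}=B_{M-1,b/q}(\bk),\\
q^{|\bk|}C(\bk)\frac{Y_0(\bk)}{Y_0(\bz)}
&=C(\bk)\frac{(qc\xi)_{|\bk|}}{(c\xi)_{|\bk|}}\prod_{j=1}^n
\frac{(bu_j)_{k_j}\,(q\xi t_j/u_j)_{|\bk|-k_j}}
{(bu_j/q)_{k_j}\,(\xi t_j/u_j)_{|\bk|-k_j}}=B_{M,b}(\bk).
\end{align*}
For the first line, observe that $(M,b)\mapsto(M-1,b/q)$ fixes $c$ and
replaces $\xi$ by $q\xi$. Since $B_{M-1,b/q}(\bk)=0$ for $|\bk|=M$, equation
\eqref{left} says that
\[
X_0(\bz)\,S(M-1,b/q)=\rho_0Y_0(\bz)\,S(M,b).
\]
The factors $1-q^{-M}$ and $1-q/bu_j$ cancel against those in $\rho_0$, and
\eqref{flip} gives
\[
S(M,b)=\frac{(1-q/b)(1-q/bdT)}{(1-q/bd)(1-q/bT)}
\prod_{j=1}^n\frac{(1-q^Mu_j/t_j)(1-q^Mu_j/d)}{(1-q^Mu_j)(1-q^Mu_j/dt_j)}
\cdot S(M-1,b/q).
\]
The right-hand side of \eqref{maineq} satisfies the same recurrence and
equals $1$ for $M=0$.
\end{proof}

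Corollaries 4.2--4.4 of \cite{S1} are deduced there from Theorem~\ref{main}
by a polynomial argument, a limit and a specialization. They are therefore
also independent of matrix inversion.

\section{An elliptic extension}\label{secell}

In this section $0<|p|<1$, and the other parameters are generic complex
numbers. The function
$\theta(x)=\theta(x;p)=\prod_{j\ge0}(1-p^jx)(1-p^{j+1}/x)$ has simple zeros at
the integer powers of $p$ and no other zeros, and it satisfies
$\theta(px)=\theta(1/x)=-\theta(x)/x$. We now define $(a)_k$ by $(a)_0=1$ and
$(a)_{k+1}=\theta(aq^k)(a)_k$, and put
$P(z)=\theta(z)\prod_{s=1}^n\theta(z/u_s)$. With these meanings, let $A$ and
$B_{M,b}$ be given by \eqref{A} and \eqref{B}, where $T$, $c$ and $\xi$ are as
before. Write $U=u_1\cdots u_n$, and let $\Theta$ be the space of holomorphic
functions on $\mathbb C\setminus\{0\}$ with
\[
f(pz)=(-z)^{-n-1}Uf(z).
\]

\begin{Theorem}[An elliptic multivariable Jackson summation]\label{ell}
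If $f_1,\dots,f_n\in\Theta$ and $\det[f_j(u_i)]\ne0$, then for every integer
$M\ge0$
\begin{multline*}
\sum_{|\bk|\le M}\frac{A(\bk)\,B_{M,b}(\bk)}{\det[f_j(u_i)]}\,
\det_{1\le i,j\le n}\bigg[f_j(u_iq^{k_i})
-\frac{P(u_iq^{k_i})}{P(u_iq^{k_i}/t_i)}\,f_j(u_iq^{k_i}/t_i)\bigg]\\
=\frac{(q/b,\,q/bdT)_M}{(q/bd,\,q/bT)_M}
\prod_{i=1}^n\frac{(u_iq/t_i,\,u_iq/d)_M}{(u_iq,\,u_iq/dt_i)_M}.
\end{multline*}
\end{Theorem}

\begin{proof}
In \eqref{XY}, \eqref{rel} and the definitions of $V$, $W$ and $Q$, replace
each factor $1-x$ by $\theta(x)$. Replace the entries of \eqref{matrix} by
$f_j(v_r)-\rho_rf_j(w_r)$. We check that Lemma~\ref{lem} remains true.

An element of $\Theta$ is determined by $n+1$ consecutive Laurent
coefficients, so $\dim\Theta\le n+1$. The nonzero function $P\in\Theta$
vanishes at every $u_i$, whereas $\det[f_j(u_i)]\ne0$. Hence
$P,f_1,\dots,f_n$ is a basis of $\Theta$. Under $z\mapsto pz$, both $V$ and
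$W$ are multiplied by $(-z)^{-n-2}\zeta U$. The numerator of $Q$ therefore
vanishes on $\zeta p^{\mathbb Z}$, and dividing it by
$z\theta(\zeta/z)=-\zeta\theta(z/\zeta)$ shows that $Q\in\Theta$. So
$Q-\kappa P$ is a linear combination of $f_1,\dots,f_n$ for some constant
$\kappa$. As \eqref{values} holds with $\theta(x)$ in place of $1-x$, the
lemma follows as before.

From \eqref{S} onwards, the proof of Theorem~\ref{main} uses only two
properties of the function $1-x$: the rule \eqref{flip}, and its vanishing at
$x=1$, which gives \eqref{boundary}. The function $\theta(x)$ has both, so
that proof applies unchanged.
\end{proof}

An explicit choice of elements of $\Theta$ is
\[
f_j(z)=z^{n+1-j}\,\theta\big((-1)^np^{n+1-j}z^{n+1}/U;\,p^{n+1}\big),
\qquad1\le j\le n.
\]
As $p\to0$ these functions tend to $z^{n+1-j}$. In particular
$\det[f_j(u_i)]$ is generically nonzero, and Theorem~\ref{ell} degenerates to
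Theorem~\ref{main}.

\end{document}
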